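\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\IND}{\mathbf{1}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{\bf The smallest singular value of a random matrix with independent rows, at every aspect ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_N$ be independent random vectors in $\R^n$ and let $\Gamma$ be the matrix with rows $X_i/\sqrt N$.

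We prove that the optimal estimate of Rudelson and Vershynin,
$$
\PP\Bigl\{\lambda_{\min}(\Gamma)\le \eps\Bigl(1-\sqrt{(n-1)/N}\Bigr)\Bigr\}\le (C\eps)^{N-n+1},
$$
holds for all $N\ge n$ as soon as linear forms have bounded second moments and the marginals of dimensions one and two have bounded densities. The coordinates of a row may be arbitrarily dependent, and no concentration is assumed. Neither the second moment nor the two-dimensional condition can be dropped.

We also find the optimal bound when only one-dimensional small-ball probabilities are known, and the exact sample size threshold under the weak small-ball condition of Koltchinskii and Mendelson.
\end{abstract}

\section{Introduction}

Quantitative invertibility is a central theme in the non-asymptotic study of random matrices. Here we consider matrices with independent rows: $X_1,\dots,X_N$ are independent random vectors in $\R^n$, $N\ge n$, and
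$$
\Gamma=\frac1{\sqrt N}\sum_{i=1}^N\inr{X_i,\cdot}e_i,\qquad \lambda_{\min}(\Gamma)=\inf_{t\in S^{n-1}}|\Gamma t|.
$$
Throughout, we write
$$
d=N-n+1\qquad\text{and}\qquad \delta=d/N .
$$
Since $\delta/2\le 1-\sqrt{(n-1)/N}\le\delta$, the Bai--Yin theorem \cite{BY} suggests that $\lambda_{\min}(\Gamma)$ is of order $\delta$. For independent entries this was confirmed at all aspect ratios by Rudelson and Vershynin \cite{RV}.

\begin{Theorem}\label{thm:RV}
If the entries of $\sqrt N\Gamma$ are independent copies of a centred subgaussian variable $\xi$ of variance one, then for all $N\ge n$ and $\eps>0$,
$$
\PP\{\lambda_{\min}(\Gamma)\le\eps\delta\}\le (c_1\eps)^{N-n+1}+e^{-c_2N},
$$
where $c_1,c_2>0$ depend only on the subgaussian norm of $\xi$.
\end{Theorem}

The assumptions on the entries have since been weakened considerably; see \cite{Tik16,Liv,DF}, and \cite{PF} for intermediate singular values. Those arguments rely on the independence of the columns.

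For rows with dependent coordinates, Koltchinskii and Mendelson \cite{KM}, following work of Srivastava and Vershynin \cite{SV}, showed that a lower bound needs anti-concentration rather than concentration. Their condition is that for some $u,Q>0$,
\begin{equation}\label{eq:weak}
\PP\{|\inr{X,t}|\ge u\}\ge Q\qquad\text{for every }t\in S^{n-1}.
\end{equation}

\begin{Theorem}[\cite{KM}]\label{thm:KM}
Let the $X_i$ be independent copies of an isotropic vector $X$ that satisfies \eqref{eq:weak}. If $N\ge c_1n/(uQ)^2$, then $\lambda_{\min}(\Gamma)\ge c_2u\sqrt Q$ with probability at least $1-2\exp(-c_3Q^2N)$.
\end{Theorem}

This principle has been developed mostly for tall matrices. Oliveira \cite{Oli} obtained the Bai--Yin rate under four moments. Mourtada \cite{Mou} showed that if one-dimensional small-ball probabilities decay like $\eps^\alpha$ and $N\ge6n/\alpha$, then $\PP\{\lambda_{\min}(\Gamma)\le\eps\}\le(C\eps)^{\alpha N/3}$. Yaskov \cite{Yas} and Chafa\"{\i} and Tikhomirov \cite{CT} reached any fixed ratio $n/N<1$ under assumptions on projections of $X$. Local laws for dependent coordinates, such as \cite{MM}, assume concentration of quadratic forms.

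At the other end, for $N=n$, log-concave rows were studied in \cite{AGLPT}. Tikhomirov \cite{Tik20} then proved the optimal bound for square matrices, with an arbitrary deterministic shift, when the three-dimensional marginals of the rows have densities bounded by $C/\max\{1,|x|^{2000}\}$. For rectangular log-concave matrices, \cite{FLM} treats independent columns, or $N\ge(1+c)n$. As far as we know, the estimate of Theorem \ref{thm:RV} was open for $0<N-n=o(n)$ even for independent isotropic log-concave rows.

We prove it for all $N\ge n$, under a condition that involves only two linear forms at a time.

\begin{Assumption}\label{ass}
There is $L\ge1$ such that for every $i$, every unit vector $v$, every unit vector $v'\perp v$ and all $a,b>0$:
\begin{description}
\item{1.} $\E\inr{X_i,v}^2\le1$;
\item{2.} $\PP\{|\inr{X_i,v}|\le a\}\le La$;
\item{3.} $\PP\{|\inr{X_i,v}|\le a,\ |\inr{X_i,v'}|\le b\}\le Lab$.
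\end{description}
\end{Assumption}

\begin{Theorem}\label{thm:main}
There is an absolute constant $c$ such that under Assumption \ref{ass}, for all $N\ge n$ and $\eps>0$,
$$
\PP\{\lambda_{\min}(\Gamma)\le\eps\delta\}\le(cL\eps)^{N-n+1}.
$$
\end{Theorem}

The rows need not have the same distribution, and there is no additive error term. Parts 2 and 3 hold when the marginals of dimensions one and two have bounded densities. This covers isotropic log-concave vectors, with an absolute $L$, and vectors with independent coordinates of bounded density \cite{RV15}. The assumption is also preserved by mixtures, so the rows may have no moment beyond the second and their norms need not concentrate.

The exponent $N-n+1$ is the one of gaussian matrices. The scale $\delta$ is correct for \emph{every} matrix covered by the theorem, by the last part of the next corollary and the trivial bound $\E\lambda_{\min}(\Gamma)\le1$.

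\begin{Corollary}\label{cor}
Let $\lambda_1\le\dots\le\lambda_n$ be the singular values of $\Gamma$. Under Assumption \ref{ass}:
\begin{description}
\item{1.} $\PP\{\lambda_j\le\eps(d+j-1)/N\}\le(cL\eps)^{d+j-1}$ for $1\le j\le n$ and $\eps>0$.
\item{2.} If $N\ge n+2$, then $\E\tr\bigl(\sum_iX_iX_i^T\bigr)^{-1}\le c_1L^2n/(N-n)$.
\item{3.} If $c_2L^2\le K\le n/d$, then $\PP\{\lambda_{\min}(\Gamma)\ge K\delta\}\le c_3\exp(-c_4Kd/L^2)$.
\end{description}
\end{Corollary}

For identically distributed isotropic rows and unit noise variance, the quantity in part 2 is the minimax excess risk of linear regression, and it is always at least $n/(N-n+1)$ \cite{Mou}. The risk therefore has the gaussian order all the way down to $N=n+2$, below which it is infinite for the gaussian design.

The second result makes no assumption on the rows beyond independence. It is stated in terms of a smoothed small-ball function,
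$$
\varphi(u)=\max_{i}\sup_{t\in S^{n-1}}\E\exp\bigl(-\inr{X_i,t}^2/2u^2\bigr).
$$

\begin{Theorem}\label{thm:nomoment}
For all $N\ge n$, $u>0$ and $k\ge1$,
\begin{equation}\label{eq:nomoment}
\PP\bigl\{\lambda_{\min}(\Gamma)\le u\sqrt{k/N}\bigr\}\le e^{15k}\binom Nd\varphi(u)^d .
\end{equation}
In particular, if $0<\alpha\le1$ and $\PP\{|\inr{X_i,t}|\le a\}\le(La)^\alpha$ for all $i$, $t\in S^{n-1}$ and $a>0$, then for every $\eps>0$,
\begin{equation}\label{eq:alpha}
\PP\bigl\{\lambda_{\min}(\Gamma)\le\eps\,\delta^{1/2+1/\alpha}\bigr\}\le\bigl(c(L\eps)^\alpha\bigr)^{N-n+1}.
\end{equation}
\end{Theorem}

This extends Mourtada's estimate to all $N\ge n$, with the exponent $\alpha(N-n+1)$. The power of $\delta$ cannot be improved. Moreover, if either part 1 or part 3 of Assumption \ref{ass} is removed, then $\lambda_{\min}(\Gamma)$ may drop from $\delta$ to $\delta^{3/2}$, the level given by \eqref{eq:alpha} for $\alpha=1$; see Remark \ref{rem:sharp}.

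Theorem \ref{thm:main} does not allow the shift of \cite{Tik20}. It also excludes atoms, so it does not contain Theorem \ref{thm:RV}. The last result deals with atoms, and uses small-ball information at a single level.

\begin{Theorem}\label{thm:weak}
Let the $X_i$ be independent copies of a vector $X$ that satisfies \eqref{eq:weak}.
\begin{description}
\item{1.} If $0<\eps\le1$ and $N\ge(1+\eps)n/Q$, then $\lambda_{\min}(\Gamma)\ge c_1\eps^2uQ$ with probability at least $1-4\exp(-c_2\eps^3Q^2N)$.
\item{2.} Suppose also that $\E\inr{X,t}^2\le1$ on $S^{n-1}$, and that for some $1\le r\le n$ and $p\ge 0$, one has $\PP\{|P_EX|<u\sqrt r\}\le p$ for every $r$-dimensional subspace $E$. If $d\ge c_3(r+pn)$, then $\lambda_{\min}(\Gamma)\ge c_4\delta$ with probability at least $1-3e^{-c_5d}$. Here $c_3,c_4,c_5$ depend only on $u$ and $Q$.
\end{description}
\end{Theorem}

Part 1 requires no moments, and $n/Q$ is the exact threshold, because $X$ may vanish with probability arbitrarily close to $1-Q$. Part 2 applies, for instance, when the coordinates of $X$ are $4$-wise independent random signs. The Paley--Zygmund and Chebyshev inequalities give $u=1/\sqrt2$, $Q=1/12$ and $p=8/r$, so $\lambda_{\min}(\Gamma)\gtrsim\delta$ once $N-n\ge c\sqrt n$.

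The proofs of Theorems \ref{thm:main} and \ref{thm:nomoment} use no nets and no bound on $\|\Gamma\|$. We write $1$ as a determinant divided by itself, expand the numerator by the Cauchy--Binet formula, and express the reciprocal of the denominator as an integral over \emph{two} gaussian vectors. In each term, $d$ rows can then be integrated out independently. This is how the exponent $d$ and the two-dimensional marginals arise.

The ingredients have precedents. The Cauchy--Binet weights are those of volume sampling (see \cite{DW}), and pairing a determinant with gaussian integrals is the basic device of the supersymmetric method. Gaussian smoothing replaces nets in \cite{Oli,Mou}. Testing an inverse on a random direction comes from \cite{SST}, and paying an exponential price for a favourable direction resembles the tilting in \cite{GH}. Exchangeability of leverage scores, which we use for Theorem \ref{thm:weak}, is exploited in \cite{Mou}.

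Finally, some notation. We write $|\cdot|$ for the Euclidean norm, $P_E$ for the orthogonal projection onto $E$, and $M+z$ for $M+zI$. Unless stated otherwise, $c,c_1,\dots$ are positive absolute constants, which may differ between statements, and $a\lesssim b$ means $a\le cb$. We set $A=\sqrt N\Gamma$, and $A_I$ is the submatrix formed by the rows indexed by $I$.

\section{Two general estimates}

The first estimate bounds the lower tail of $\lambda_{\min}(\Gamma)$ by a gaussian integral attached to a square submatrix. The second counts the small singular values of a square matrix.

\subsection{A bound through gaussian integrals}

Assume for now that each $X_i$ gives zero mass to every hyperplane through the origin. Then $A$ has rank $n$ almost surely. Also, if $H$ is a fixed hyperplane through the origin and $|S|=n-1$, then $A_S:H\to\R^S$ is almost surely invertible. Let $\gamma_{S,H}$ be the probability measure on $H$ with density proportional to $\exp(-|A_St'|^2/2)$. (For $n=1$ it is the point mass at $0$, and empty determinants equal $1$.) Put
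$$
\Phi(t,t')=\max_i\E\exp\Bigl(-\tfrac12\bigl(\inr{X_i,t}^2+\inr{X_i,t'}^2\bigr)\Bigr).
$$

\begin{Theorem}\label{thm:basic}
For every $u>0$ and $k\ge1$,
$$
\PP\bigl\{\lambda_{\min}(\Gamma)\le u\sqrt{k/N}\bigr\}\le e^{15k}\binom Nd\ \sup_{S,H}\ \E\sup_{|t|\ge1/u}\int_H\Phi(t,t')^d\,d\gamma_{S,H}(t').
$$
\end{Theorem}

\proof Let $a=4\sqrt k/u$ and $U=\{t:|t|\ge1/u\}$. Fix $w\neq0$, and set $H=w^\perp$ and $H_a=\{t:\inr{t,w}=a\}$. For $|I|\ge n-1$, let $\Delta_I$ be the determinant of the quadratic form $|A_I\,\cdot|^2$ on $H$, and let $R_I=\min_{t\in H_a}|A_It|^2$. Then
\begin{align*}
\int_He^{-|A_It'|^2/2}dt'&=(2\pi)^{(n-1)/2}\Delta_I^{-1/2},\\
\int_{H_a}e^{-|A_It|^2/2}dt&=(2\pi)^{(n-1)/2}\Delta_I^{-1/2}e^{-R_I/2}.
\end{align*}
Let $\nu_I$ be the probability measure on $H_a$ with density proportional to $e^{-|A_It|^2/2}$. We omit the index when $I=\{1,\dots,N\}$.

If $|S|=n-1$ then $R_S=0$, because $A_S$ maps $H$ onto $\R^S$. By the Cauchy--Binet formula, $\Delta=\sum_{|S|=n-1}\Delta_S$. Therefore
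\begin{align*}
e^{-R/2}\nu(U)&=\frac{\Delta}{(2\pi)^{n-1}}\int_{H_a\cap U}\int_He^{-(|At|^2+|At'|^2)/2}\,dt'\,dt\\
&=\sum_{|S|=n-1}\int_U\int_H\prod_{j\notin S}e^{-(\inr{X_j,t}^2+\inr{X_j,t'}^2)/2}\,d\gamma_{S,H}(t')\,d\nu_S(t).
\end{align*}
The measures $\nu_S$ and $\gamma_{S,H}$ depend only on the rows in $S$. Integrating first over the other $d$ rows, we obtain, for every $w\ne0$,
\begin{equation}\label{eq:upper}
\E\bigl[e^{-R/2}\nu(U)\bigr]\le\binom Nd\max_S\E\sup_{t\in U}\int_H\Phi(t,t')^d\,d\gamma_{S,H}(t').
\end{equation}

Now let $w$ be a standard gaussian vector, independent of $A$. It suffices to prove that
\begin{equation}\label{eq:lower}
\E_w\bigl[e^{-R/2}\nu(U)\bigr]\ge e^{-15k}
\end{equation}
whenever the least eigenvalue $\lambda$ of $M=A^TA$ satisfies $0<\lambda\le u^2k$.

Fix such a matrix, let $v$ be a unit eigenvector for $\lambda$, and put
$$
b=\inr{w,v},\qquad\rho=\inr{M^{-1}w,w},\qquad\kappa=\frac{b^2}{\lambda\rho}\in[0,1].
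$$
Then $R=a^2/\rho$, and $\nu$ is the law $N(0,M^{-1})$ conditioned on $\inr{t,w}=a$. Under $\nu$, the variable $\inr{t,v}$ is thus normal, with mean $a\kappa/b$ and variance $(1-\kappa)/\lambda$.

The event $\sqrt k\le|b|\le2\sqrt k$ has probability at least $e^{-3k}$. On that event $\rho\ge b^2/\lambda\ge u^{-2}$, so $R\le16k$. If $\kappa\ge1/2$, the mean of $\inr{t,v}$ is at least $a/(4\sqrt k)=1/u$ in absolute value, and $\nu(U)\ge1/2$. If $\kappa<1/2$, the variance is at least $1/(2u^2k)$, and so, for a standard normal $g$,
$$
\nu(U)\ge\PP\{|g|\ge\sqrt{2k}\}\ge e^{-4k}.
$$
In both cases $e^{-R/2}\nu(U)\ge e^{-12k}$, which proves \eqref{eq:lower}. \endproof

\subsection{The number of small singular values}

Let $Y_1,\dots,Y_m$ be independent random vectors in $\R^m$, and let $M=\sum_iY_iY_i^T$. For $z>0$, the quantity
$$
T=T(z)=z\tr(M+z)^{-1}
$$
is a smoothed count of the eigenvalues of $M$ below $z$. It should be of order $\sqrt{mz}$ for $z\le m$. The lower bound needs only second moments, and the upper bound needs only small-ball estimates.

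\begin{Theorem}\label{thm:count}
\begin{description}
\item{1.} If $\E\inr{Y_i,t}^2\le1$ for all $i$ and all unit vectors $t$, then
$$
\E e^{-T/2}\le\exp\Bigl(\tfrac12-\tfrac1{12}\sqrt{m\min\{z,m\}}\Bigr).
$$
\item{2.} Let $1\le r\le m$. If $\PP\{|P_EY_i|<u\sqrt r\}\le p$ for all $i$ and all $r$-dimensional subspaces $E$, then for $x_0=r+6pm+3\sqrt{mz}/u$ and every $y\ge0$,
$$
\PP\{T\ge x_0+y\}\le e^{-y}.
$$
\end{description}
\end{Theorem}

\proof Put $G=(M+z)^{-1}$, $G_i=(M-Y_iY_i^T+z)^{-1}$, $T_i=z\tr G_i$ and $q_i=1+\inr{G_iY_i,Y_i}$. The Sherman--Morrison formula gives $\inr{GY_i,Y_i}=1-1/q_i$ and $T_i-T=z|G_iY_i|^2/q_i$. Since $\sum_i\inr{GY_i,Y_i}=\tr(GM)=m-T$ and $zG_i\preceq I$, we have the standard relations
\begin{equation}\label{eq:loo}
T=\sum_{i=1}^m\frac1{q_i},\qquad T\le T_i\le T+1.
\end{equation}
Write $\E_i$ for the expectation in $Y_i$ alone, and note that $G_i$ does not depend on $Y_i$.

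1. As $T$ increases with $z$, we may assume that $z\le m$. By Jensen's inequality, $\E_iq_i^{-1}\ge(1+\tr G_i)^{-1}=z/(z+T_i)$. Hence, for $0\le\beta\le1$,
$$
\E Te^{-\beta T}\ge\sum_i\E q_i^{-1}e^{-\beta T_i}\ge\sum_i\E\frac{ze^{-\beta T_i}}{z+T_i}\ge\frac me\,\E\frac{ze^{-\beta T}}{z+T+1}.
$$
Let $x=\E Te^{-\beta T}/\E e^{-\beta T}=-\frac{\partial}{\partial\beta}\log\E e^{-\beta T}$. Jensen's inequality for the measure tilted by $e^{-\beta T}$ gives $x(z+x+1)\ge mz/e$. If $x+1\ge z$, this implies $x+1\ge\sqrt{mz/2e}$. Otherwise $x\ge m/2e\ge\sqrt{mz}/2e$. Thus $x\ge\sqrt{mz}/6-1$, and the claim follows by integrating over $0\le\beta\le1/2$.

2. Suppose that $T_i\ge r$. The matrix $G_i/\tr G_i$ has trace $1$ and norm at most $1/r$, so it is a convex combination of matrices $P_E/r$ with $\dim E=r$. By convexity,
$$
\E_iq_i^{-1}\le\sup_E\E\Bigl(1+\frac{T_i}{z}\cdot\frac{|P_EY_i|^2}{r}\Bigr)^{-1}\le p+\frac z{u^2T_i},
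$$
where $T_i$ is held fixed. For $x\ge x_0$, \eqref{eq:loo} now yields
$$
x\,\PP\{T\ge x\}\le\sum_i\E q_i^{-1}\IND_{\{T_i\ge x\}}\le m\Bigl(p+\frac z{u^2x}\Bigr)\PP\{T\ge x-1\}.
$$
Therefore $\PP\{T\ge x\}\le(\frac16+\frac19)\PP\{T\ge x-1\}\le e^{-1}\PP\{T\ge x-1\}$, and it remains to iterate. \endproof

\section{The smallest singular value at every aspect ratio}

We begin with the result that uses only one of the two gaussian vectors. Let $\zeta$ be a non-negative variable with $\PP\{\zeta\ge x\}=e^{-x^2/2}$, so that $\E\zeta=\sqrt{\pi/2}$. For a random variable $Y$ independent of $\zeta$, one has $\E e^{-Y^2/2}=\PP\{|Y|\le\zeta\}$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:nomoment}.} If $|t|\ge1/u$ then $\Phi(t,t')\le\varphi(u)$. So \eqref{eq:nomoment} follows from Theorem \ref{thm:basic} when the rows give zero mass to hyperplanes.

In general, replace $X_i$ by $X_i+\sigma g_i$, where the $g_i$ are independent standard gaussian vectors. This increases $\varphi(u)$ by at most $\sigma/u$. Letting $\sigma\to0$ proves \eqref{eq:nomoment} for the event with a strict inequality. Applying that to $k'>k$ and letting $k'\downarrow k$ gives \eqref{eq:nomoment} itself.

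Under the assumption of the second part, $\varphi(u)\le\E(Lu\zeta)^\alpha\le2(Lu)^\alpha$. Take $k=d$ and $u=\eps\delta^{1/\alpha}$, and use $\binom Nd\le(e/\delta)^d$. \endproof

In the main theorem, the second gaussian vector contributes a further factor $\sqrt\delta$ for each of the $d$ rows.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.} By part 2 of Assumption \ref{ass}, the rows give zero mass to hyperplanes through the origin, and $\Phi(t,t')\le\sqrt{\pi/2}\,L/|t|$.

Let $\Pi_t$ be the orthogonal projection onto $t^\perp$. If $t$ and $t'$ are linearly independent, write $tt^T+t't'^T=\mu_1^2vv^T+\mu_2^2v'v'^T$ with $v,v'$ orthonormal and $\mu_1,\mu_2>0$. Then $\mu_1\mu_2=|t||\Pi_tt'|$. Part 3 of the assumption, applied with $a=\zeta_1/\mu_1$ and $b=\zeta_2/\mu_2$ for independent copies $\zeta_1,\zeta_2$ of $\zeta$, gives $\Phi(t,t')\le(\pi/2)L/(|t||\Pi_tt'|)$. Combining the two bounds,
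\begin{equation}\label{eq:Phi}
\Phi(t,t')\le3Lu\,\bigl(1+|\Pi_tt'|^2\bigr)^{-1/2}\qquad\text{when }|t|\ge1/u.
\end{equation}
Fix $S$ and $H$. We claim that
\begin{equation}\label{eq:claim}
J:=\E\sup_{t\ne0}\int_H\bigl(1+|\Pi_tt'|^2\bigr)^{-d/2}d\gamma_{S,H}(t')\le(c_1\delta)^{d/2}.
\end{equation}
Set $m=n-1$, so that $N=m+d$. Since $J\le1$, the claim is clear if $d\ge m$. Assume that $d<m$.

Let $T(z)$ be the quantity of Theorem \ref{thm:count} for the $m$ vectors $P_HX_i$, $i\in S$, in the $m$-dimensional space $H$. The covariance of $\gamma_{S,H}$ is the inverse of $\sum_{i\in S}(P_HX_i)(P_HX_i)^T$ on $H$. If $h_1\ge\dots\ge h_m$ are its eigenvalues, then $T(z)=\sum_jzh_j/(1+zh_j)$.

By Cauchy's interlacing theorem, for every $t$, the $j$-th largest eigenvalue of the covariance of $\Pi_tt'$ is at least $h_{j+1}$. Since $\log(1+x)\ge x/(1+x)$, it follows that for $y>0$,
$$
\sup_{t\neq0}\int_He^{-y|\Pi_tt'|^2}d\gamma_{S,H}(t')\le\prod_{j\ge2}(1+2yh_j)^{-1/2}\le e^{(1-T(2y))/2}.
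$$
By the first part of Theorem \ref{thm:count},
$$
e^{-y}\,\E e^{(1-T(2y))/2}\le\exp\Bigl(1-y-\tfrac1{12}\sqrt{m\min\{2y,m\}}\Bigr)\le\exp\Bigl(1-\tfrac1{12}\sqrt{my}\Bigr).
$$
Now use $(1+x)^{-d/2}=Z_d^{-1}\int_0^\infty y^{d/2-1}e^{-y(1+x)}dy$, where $Z_d=\int_0^\infty y^{d/2-1}e^{-y}dy$. This gives
$$
J\le\frac e{Z_d}\int_0^\infty y^{d/2-1}e^{-\sqrt{my}/12}dy=2e\Bigl(\frac{144}m\Bigr)^{d/2}\frac{(d-1)!}{Z_d}\le\Bigl(\frac{c_2d}m\Bigr)^{d/2},
$$
by Stirling's formula. As $N\le2m$, \eqref{eq:claim} follows.

Finally, apply Theorem \ref{thm:basic} with $k=d$ and $u=\eps\sqrt\delta$. By \eqref{eq:Phi} and \eqref{eq:claim},
$$
\PP\{\lambda_{\min}(\Gamma)\le\eps\delta\}\le e^{15d}\Bigl(\frac e\delta\Bigr)^d\bigl(3L\eps\sqrt\delta\bigr)^d(c_1\delta)^{d/2}=(cL\eps)^d.
$$
\endproof

\noindent{\bf Proof of Corollary \ref{cor}.} 1. By the Courant--Fischer theorem, $\lambda_j$ is at least the smallest singular value of the restriction of $\Gamma$ to a fixed subspace of dimension $n-j+1$. The projections of the rows onto that subspace satisfy Assumption \ref{ass}, so Theorem \ref{thm:main} applies with $d+j-1$ in place of $d$.

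2. Since $d\ge3$, integrating the tail in part 1 gives $\E\lambda_j^{-2}\le3(cLN)^2/(d+j-1)^2$. The trace in question equals $N^{-1}\sum_j\lambda_j^{-2}$, and
$$
\sum_{j=1}^n(d+j-1)^{-2}\le\frac1{d-1}-\frac1N=\frac{n}{N(N-n)}.
$$

3. We may take $c_2\ge1$, so that $N\le2n$. By part 1, with probability at least $1-2e^{-Kd}$ one has $\lambda_j\ge j/(ecLN)$ for all $j>Kd$. If in addition $\lambda_1\ge K\delta$, then
$$
\tr(A^TA)^{-1}\le\frac N{Kd}+(ecL)^2N\sum_{j>Kd}j^{-2}\le\frac{c'L^2n}{Kd}
$$
for an absolute constant $c'\ge1$.

Let $y=Kd/(24c'L^2)$ and $z=y^2/n\le n$, and let $T=T(z)$ be formed from the first $n$ rows. As in \eqref{eq:loo}, deleting a row increases $z\tr(A^TA+z)^{-1}$ by at most one. Hence, on the event just described,
$$
T\le z\tr(A^TA)^{-1}+d\le\frac y{24}+d\le\frac y{12},
$$
provided that $c_2$ is large enough. By Theorem \ref{thm:count} and Markov's inequality, $\PP\{T\le y/12\}\le e^{1/2-y/24}$. \endproof

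We turn to rows that may have atoms. Here the rows are exposed in two rounds. The first confines the troublesome directions to a small ellipsoid, and the second handles that ellipsoid by the following result \cite[Theorem 2.1]{KM}.

Let $Y_1,\dots,Y_D$ be independent copies of $Y$, let $(\eps_j)$ be independent random signs, and let $F$ be a class of functions. If $\PP\{|f(Y)|\ge2\tau\}\ge Q$ for all $f\in F$ and $\E\sup_{f\in F}|D^{-1}\sum_j\eps_jf(Y_j)|\le\tau Q/16$, then with probability at least $1-2e^{-Q^2D/8}$, one has $\sum_jf(Y_j)^2\ge\tau^2QD/2$ for all $f\in F$.

\begin{Lemma}\label{lem}
Let $M\succeq0$ be a fixed matrix, $z>0$ and $G=(M+z)^{-1}$. Let $Y_1,\dots,Y_D$ be independent copies of a vector $Y$ that satisfies \eqref{eq:weak}, and assume that $z\,\E\inr{GY,Y}\le2^{-11}u^2Q^2D$. Then with probability at least $1-2e^{-Q^2D/8}$,
$$
M+\sum_{j=1}^DY_jY_j^T\succeq\min\{z,\ u^2QD/8\}\,I.
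$$
\end{Lemma}

\proof Only unit vectors $t$ with $\inr{Mt,t}\le z$ need to be considered. Let $F$ be the class of the corresponding linear forms. These vectors satisfy $|G^{-1/2}t|^2\le2z$, so
$$
\E\sup_{f\in F}\Bigl|\frac1D\sum_j\eps_jf(Y_j)\Bigr|\le\sqrt{2z}\ \E\Bigl|\frac1D\sum_j\eps_jG^{1/2}Y_j\Bigr|\le\Bigl(\frac{2z\,\E\inr{GY,Y}}D\Bigr)^{1/2}\le\frac{uQ}{32}.
$$
Apply the quoted result with $\tau=u/2$. \endproof

\noindent{\bf Proof of Theorem \ref{thm:weak}.} 1. Let $D=\lfloor\eps N/20\rfloor$. We may assume that $D\ge1$, since otherwise the probability bound is void for small $c_2$. Put
$$
K=6/\eps,\qquad Q'=\eps Q/6,\qquad z=2^{-11}u^2Q'^2D/K,
$$
and $G_j=(z+\sum_{i\le j}X_iX_i^T)^{-1}$. With $h(x)=x/(1+x)$, set
$$
\ell_j=\inr{G_jX_j,X_j}=h(\inr{G_{j-1}X_j,X_j})\in[0,1],\qquad f_j=\E_Xh(\inr{G_jX,X}),
$$
where $X$ is independent of the sample. The sequence $(f_j)$ is non-increasing.

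Consider the $D$ indices $N-2D<j\le N-D$. On the one hand,
$$
\E[\ell_j\mid X_1,\dots,X_{j-1}]=f_{j-1}\ge f_{N-D}.
$$
On the other hand, let $\mathcal G_j$ be generated by the empirical measure of $X_1,\dots,X_j$ and by $X_{j+1},\dots,X_N$. These $\sigma$-algebras decrease with $j$, and $\ell_j$ is $\mathcal G_{j-1}$-measurable. By exchangeability,
$$
\E[\ell_j\mid\mathcal G_j]=\frac1j\sum_{i\le j}\inr{G_jX_i,X_i}\le\frac n{N-2D}.
$$
Apply the Azuma--Hoeffding inequality to $\sum_j\ell_j$ in each of the two directions, with deviation $\eps QD/20$. With probability at least $1-2\exp(-\eps^2Q^2D/200)$,
$$
f_{N-D}\le\frac n{N-2D}+\frac{\eps Q}{10}\le\frac Q{(1+\eps)(1-\eps/10)}+\frac{\eps Q}{10}\le Q\Bigl(1-\frac\eps3\Bigr).
$$
Condition on $X_1,\dots,X_{N-D}$ for which this holds, and let $G=G_{N-D}$. Then
$$
\PP_X\{\inr{GX,X}>K\}\le f_{N-D}/h(K)\le Q-Q'.
$$
So $Y=X\IND_{\{\inr{GX,X}\le K\}}$ satisfies \eqref{eq:weak} with $Q'$ in place of $Q$, and $\E\inr{GY,Y}\le K$. Apply Lemma \ref{lem} to the last $D$ rows, truncated in this way. With conditional probability at least $1-2e^{-Q'^2D/8}$, it gives $A^TA\succeq zI$. Since $D\ge\eps N/40$, we have $z\gtrsim\eps^4u^2Q^2N$, and the claim follows.

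2. Let $\theta=2^{-12}u^2Q^2$, and note that $\theta<1$ by Chebyshev's inequality. Take $c_3=24/\theta$ and $z=(\theta u/12)^2d^2/N$. Form $M$ and $T=T(z)$ from the first $n$ rows. The number $x_0$ of Theorem \ref{thm:count} is at most $\theta d/2$, so $T\le\theta d$ with probability at least $1-e^{-\theta d/2}$.

There remain $D=d-1\ge d/2$ rows. On the event above, with $G=(M+z)^{-1}$,
$$
z\,\E_X\inr{GX,X}\le T\le2^{-11}u^2Q^2D.
$$
By Lemma \ref{lem}, with conditional probability at least $1-2e^{-Q^2d/16}$,
$$
N\lambda_{\min}^2(\Gamma)\ge\min\{z,\ u^2Qd/16\}\ge c_4^2d^2/N.
$$
\endproof

\begin{Remark}\label{rem:sharp}
{\rm The following two examples show that the assumptions and the scales above are sharp. In both, $\delta\le1/4$, the rows are identically distributed, and $g$ is a standard gaussian vector. Each row is independently declared \emph{small} with probability $4\delta$. Let $B$ be the number of small rows. Then $\E B=4d$, and $\PP\{B<d\}\le e^{-9d/8}$ by Chernoff's inequality.

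(a) Let $0<\alpha\le1$ and $\sigma=\delta^{1/\alpha}$. Set $X=\sigma g$ for a small row and $X=g$ otherwise. Then $\E\inr{X,t}^2\le1$ on the sphere, and for $a\le1$,
$$
\PP\{|\inr{X,t}|\le a\}\le a+4\delta\min\{1,a/\sigma\}\le5a^\alpha.
$$
If $B\ge d$, there are at most $n-1$ other rows, so they are all orthogonal to some unit vector $t$ that is chosen independently of the values of the small rows. Given $B$, the variable $|At|^2/\sigma^2$ is then $\chi^2$ with $B$ degrees of freedom. By Markov's inequality, with probability at least $1-e^{-9/8}-4/25>1/2$,
$$
\lambda_{\min}(\Gamma)\le5\sigma\sqrt\delta=5\delta^{1/2+1/\alpha}.
$$
Thus the scale in \eqref{eq:alpha} is attained. The case $\alpha=1$ shows that Theorem \ref{thm:main} fails without part 3 of Assumption \ref{ass}.

(b) Set $X=(\delta g_1,g_2,\dots,g_n)$ for a small row and $X=(g_1,\Lambda g_2,\dots,\Lambda g_n)$ otherwise, where $\Lambda\ge1$. Every marginal of $X$, of any dimension, has density at most $5$. If $B\ge d$, the rows that are not small are orthogonal to a unit vector that tends to $e_1$ as $\Lambda\to\infty$. Arguing as in (a), for large $\Lambda$ one has $\lambda_{\min}(\Gamma)\le6\delta^{3/2}$ with probability at least $1/2$. So Theorem \ref{thm:main} also fails without part 1 of Assumption \ref{ass}.}
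\end{Remark}

\end{document}
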